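\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\vphi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient stability: an elementary proof]
{Gradient stability for the Sobolev inequality:\\ an elementary proof for $p\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the gradient estimate of Figalli and Neumayer for the Sobolev
inequality, $p\ge 2$, from one identity and H\"older's inequality. Combining the
same identity with the Knothe map, we then obtain a short, self-contained proof
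that the deficit alone controls $\|\na u-\na v\|_{L^p}^p$ for some extremal
function $v$.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<n$, $p^*:=np/(n-p)$ and $p':=p/(p-1)$, and let $\dot W^{1,p}$ consist of
the functions $u\in L^{p^*}(\R^n)$ with $|\na u|\in L^p(\R^n)$. The Sobolev
inequality, with its best constant $S=S_{p,n}$, reads
\begin{equation}\label{Sobolev}
\|\na u\|_{L^p}\ge S\|u\|_{L^{p^*}}\qquad\forall\,u\in\dot W^{1,p}.
\end{equation}
To describe the equality cases, set
\begin{equation}\label{U}
W(x):=a+\frac{|x|^{p'}}{p'},\qquad U:=W^{-n/p^*},
\end{equation}
with $a>0$ fixed by the condition $\int U^{p^*}=\int W^{-n}=1$. By
\cite{Aubin,Talenti,CNV}, the extremal functions in \eqref{Sobolev} form the set
\[
\M:=\big\{c\lambda^{n/p^*}U(\lambda(\,\cdot-y)):\ c\in\R,\ \lambda>0,\ y\in\R^n\big\}.
\]
Thus the \emph{deficit}
\[
\delta(u):=\|\na u\|_{L^p}^p-S^p\|u\|_{L^{p^*}}^p
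\]
is nonnegative, and $\M$ is its zero set.

The stability problem, which goes back to Brezis and Lieb \cite{BL}, is to bound
the distance from $u$ to $\M$ in terms of $\delta(u)$. Bianchi and Egnell
\cite{BE} solved it for $p=2$ by spectral analysis and compactness. For general
$p$, Cianchi, Fusco, Maggi, and Pratelli \cite{CFMP} bounded the $L^{p^*}$
distance by means of symmetrization and one-dimensional transport. Figalli and
Neumayer \cite{FN} reached the level of gradients for $p\ge2$. Their main theorem
is inequality \eqref{main} below for a suitable $v\in\M$, and they obtained
gradient stability by estimating its last term with \cite{CFMP}. Neumayer \cite{N}
then found a much shorter proof of \eqref{main} through Clarkson's inequalities,
which applies to every $v$ with the same norm as $u$ and has a counterpart for
$p<2$. Her stability result again depends on \cite{CFMP}. Finally, Figalli and
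Zhang \cite{FZ} proved gradient stability with the sharp exponent $\max\{2,p\}$,
using concentration-compactness and a perturbed spectral gap.

Our purpose is to simplify this theory in the case $p\ge2$. We begin with the
main theorem of \cite{FN}, in the stronger form given to it in \cite{N}.

\begin{theorem}\label{MainThm}
Let $2\le p<n$. There is $C=C(n,p)$ such that
\begin{equation}\label{main}
\|\na u-\na v\|_{L^p}^p\le C\,\delta(u)+C\|u\|_{L^{p^*}}^{p-1}\|u-v\|_{L^{p^*}}
\end{equation}
for every $u\in\dot W^{1,p}$ and every $v\in\M$ with
$\|v\|_{L^{p^*}}=\|u\|_{L^{p^*}}$.
\end{theorem}

\begin{remark}
In \cite{FN}, inequality \eqref{main} is stated for \emph{some} $v\in\M$. Read
literally, this is satisfied by $v=0$. What is proved and used there is that, for
small deficit, \eqref{main} holds for the minimizer of a weighted distance among
the extremals with the same norm as $u$. Theorem~\ref{MainThm} includes this choice.
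\end{remark}

Our proof of Theorem~\ref{MainThm} is a single chain of inequalities,
\eqref{chain} below. Since the proof in \cite{N} is already short, the larger
saving comes at the next stage. In both \cite{FN} and \cite{N}, the passage from
\eqref{main} to stability rests on the theorem of \cite{CFMP}. We replace that
theorem by a calculation along lines, which removes the last term in \eqref{main}
altogether.

\begin{theorem}\label{SharpThm}
Let $2\le p<n$. There is $C=C(n,p)$ such that, for every $u\in\dot W^{1,p}$,
\begin{equation}\label{sharp}
\|\na u-\na v\|_{L^p}^p\le C\,\delta(u)
\end{equation}
for some $v\in\M$ with $\|v\|_{L^{p^*}}=\|u\|_{L^{p^*}}$.
\end{theorem}

Up to normalization, this is the case $p\ge 2$ of the theorem of Figalli and Zhang,
so only the proof is new. It contains the stability estimate of
\cite[Corollary~1.2]{FN}, where the exponent is
$\zeta=p^*p\,(3+4p-\frac{3p+1}{n})^2$.

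\begin{corollary}\label{MainCor}
Let $2\le p<n$ and $\zeta\ge p$. For every nonzero $u\in\dot W^{1,p}$ there is
$v\in\M$ such that
\[
\left(\frac{\|\na u-\na v\|_{L^p}}{\|\na u\|_{L^p}}\right)^{\zeta}
\le C(n,p,\zeta)\,\frac{\delta(u)}{\|\na u\|_{L^p}^p}.
\]
\end{corollary}

Apart from textbook facts, the only result we quote is \eqref{Sobolev} with its
equality cases. We need no spectral theory, concentration-compactness, or
symmetrization. We do not treat $p<2$, nor the dependence of the constant on $n$,
for which see \cite{DEFFL} when $p=2$ and \cite{ZZ} in general.

From now on $2\le p<n$. The letters $c$ and $C$ denote positive constants
depending only on $n$ and $p$, while $C_R$ may also depend on a radius $R$.

\section{Theorems \ref{MainThm} and \ref{SharpThm}: idea of the proofs}

\subsection{The first order expansion}
Both proofs concern the gap between $|\cdot|^p$ and its tangent plane,
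\[
G(\xi,\eta):=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta),\qquad \xi,\eta\in\R^n .
\]
This gap controls $|\xi-\eta|^p$. On the other hand, by the Euler--Lagrange
equation of $v$, the integral $\int G(\na u,\na v)$ equals $\delta(u)$ plus a term
that is linear in $u-v$ and contains no derivatives. This already gives
Theorem~\ref{MainThm}. The same cancellation begins the second order expansions
of \cite{FN,FZ}; our point is that one can stop at first order. By comparison,
\cite{N} works at the midpoint $(u+v)/2$ and applies in turn the inequalities of
Clarkson, Sobolev, and Minkowski and the convexity of $t^p$.

\subsection{Finding the extremal}
To pass to Theorem~\ref{SharpThm} we must choose $v$ so that the linear term is
small. It is enough to approximate $u$ in a weak sense on a fixed ball, and to do
so for a convenient class of functions. We call $u$ \emph{regular} if
\[
u=\psi+\sigma U\quad\text{with}\quad 0\le\psi\in C_c^\infty(\R^n),\quad \sigma>0,
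\quad \|u\|_{L^{p^*}}=1 .
\]

\begin{proposition}\label{Local}
Let $R\ge1$, and let $u$ be regular with $\delta(u)\le1$. There are $\lambda>0$
and $x_0\in\R^n$ such that $\tilde u(z):=\lambda^{-n/p^*}u(x_0+z/\lambda)$ satisfies
\begin{equation}\label{local}
\int_{B_R}\min\{1,|\tilde u-U|^2\}\le C_R\,\delta(u).
\end{equation}
\end{proposition}

To prove this, we write $u=w^{-n/p^*}$, a substitution familiar from \cite{BoL}.
The transport proof of \eqref{Sobolev} by Cordero-Erausquin, Nazaret, and Villani
\cite{CNV} shows that $\na w$ is close to $\na W(T)$, where $T$ carries $w^{-n}$
to $W^{-n}$. We run that proof with the Knothe map \cite{Knothe}, as Gromov did
for the isoperimetric inequality \cite{MS}. This map sends the lines of one
prescribed direction to parallel lines, and on each of them the relation
$\na w\approx\na W(T)$ can be integrated explicitly. It follows that, along a
typical line through a typical point $x$, the function $u$ stays close to the
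extremal that has the same value and gradient as $u$ at $x$. Since this extremal
does not depend on the direction, we can average over all directions.

Transport maps have been used for stability before, notably in \cite{CFMP,FMP},
and the Knothe map appears in \cite{EK} in connection with the Brunn--Minkowski
inequality. We have not found the argument along lines in the literature.

\subsection{Outline of the paper}
Section~\ref{Prelim} collects three standard tools. Section~\ref{SecMain} proves
Theorem~\ref{MainThm}, using only Lemma~\ref{vectors}. Proposition~\ref{Local} is
proved in Section~\ref{SecLocal}, and Theorem~\ref{SharpThm} and
Corollary~\ref{MainCor} in Section~\ref{SecSharp}.

\section{Preliminaries}\label{Prelim}

\subsection{An inequality for vectors}
The following bound is classical; compare \cite{Lindqvist} and \cite[Lemma~2.1]{FZ}.

\begin{lemma}\label{vectors}
For all $\xi,\eta\in\R^n$,
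\[
G(\xi,\eta)\ge c\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\ge c\,|\xi-\eta|^p .
\]
\end{lemma}

\begin{proof}
The Hessian of $|z|^p$ is at least $p|z|^{p-2}\,\mathrm{Id}$, so by Taylor's formula
\[
G(\xi,\eta)\ge p|\xi-\eta|^2\int_0^1(1-t)\,|(1-t)\eta+t\xi|^{p-2}\,dt .
\]
Now $|(1-t)\eta+t\xi|\ge(|\xi|+|\eta|)/4$ on $[0,\frac14]$ if $|\eta|\ge|\xi|$,
and on $[\frac34,1]$ otherwise.
\end{proof}

\subsection{The Knothe map}\label{SecKnothe}
Let $u$ be regular, and set
\[
w:=u^{-p^*/n},\qquad d\mu:=w^{-n}dx,\qquad d\nu:=W^{-n}dx .
\]
Then $\mu$ and $\nu$ are probability measures, and $w$ is a positive $C^1$
function that equals a multiple of $W$ outside a compact set.

Fix a unit vector $e$ and orthonormal coordinates with $e_n=e$. Let
$f_i(x_1,\dots,x_i)$ and $g_i(x_1,\dots,x_i)$ be the densities of the marginals of
$\mu$ and $\nu$ in the first $i$ variables, with $f_0=g_0=1$. They are positive,
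and continuous by dominated convergence. The Knothe map $T=(T_1,\dots,T_n)$ is
defined recursively, with $T_i=T_i(x_1,\dots,x_i)$, by
\[
\int_{-\infty}^{x_i}\frac{f_i(x_1,\dots,x_{i-1},t)}{f_{i-1}(x_1,\dots,x_{i-1})}\,dt
=\int_{-\infty}^{T_i}\frac{g_i(T_1,\dots,T_{i-1},t)}{g_{i-1}(T_1,\dots,T_{i-1})}\,dt .
\]
Each $T_i$ is continuous and, as a function of $x_i$, is an increasing $C^1$
diffeomorphism of $\R$. Changing variables one at a time shows that $T$ pushes
$\mu$ forward to $\nu$. Differentiating the $i$th identity in $x_i$ and
multiplying the results gives
\begin{equation}\label{Jacobian}
w^{-n}=W(T)^{-n}\,\pa_1T_1\cdots\pa_nT_n .
\end{equation}
The components $T_1,\dots,T_{n-1}$ do not depend on $x_n$. Hence, for each
$x\in\R^n$, there are a constant $J>0$ and an increasing $C^1$ diffeomorphism
$\tau$ of $\R$ with $\tau(0)=0$ such that, for all $s\in\R$,
\begin{equation}\label{line}
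T(x+se)=T(x)+\tau(s)e,\qquad
w(x+se)^{-n}=J\,W\big(T(x)+\tau(s)e\big)^{-n}\tau'(s).
\end{equation}

\subsection{A Hardy inequality}
As in \cite[Section~6]{FN}, we control tails with Hardy's inequality.

\begin{lemma}\label{Hardy}
For all $R\ge1$ and $\vphi\in\dot W^{1,p}$,
\[
\int_{\R^n\setminus B_R}U^{p^*-2}\vphi^2\le CR^{-p'}\int|\na U|^{p-2}|\na\vphi|^2 .
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $\dot W^{1,p}$ by H\"older's inequality, so we may take
$\vphi\in C_c^\infty$. Let $b:=(n-p)/(p-1)>0$. On each ray from the origin,
integration by parts gives
\[
b\int_R^\infty r^{b-1}\vphi^2\,dr\le 2\int_R^\infty r^{b}|\vphi\,\pa_r\vphi|\,dr .
\]
By the Cauchy--Schwarz inequality and integration over the rays,
\[
\int_{\R^n\setminus B_R}|x|^{b-n}\vphi^2
\le\frac4{b^2}\int_{\R^n\setminus B_R}|x|^{b-n+2}|\na\vphi|^2 .
\]
It remains to note that, for $|x|\ge1$, we have $U^{p^*-2}\le C|x|^{b-n-p'}$ and
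$|\na U|^{p-2}\ge c|x|^{b-n+2}$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{SecMain}

By homogeneity we may assume that $\|u\|_{L^{p^*}}=\|v\|_{L^{p^*}}=1$, so that
$\delta(u)=\int|\na u|^p-\int|\na v|^p$. Since $v$ minimizes $\delta$, we have
$\int|\na v|^{p-2}\na v\cdot\na\vphi=S^p\int|v|^{p^*-2}v\,\vphi$ for all
$\vphi\in\dot W^{1,p}$. Taking $\vphi=u-v$, and using Lemma~\ref{vectors} and
H\"older's inequality, we get
\begin{equation}\label{chain}
\begin{split}
c\,\|\na u-\na v\|_{L^p}^p\le\int G(\na u,\na v)
&=\delta(u)-pS^p\int|v|^{p^*-2}v\,(u-v)\\
&\le\delta(u)+pS^p\|u-v\|_{L^{p^*}} .
\end{split}
\end{equation}
This is \eqref{main}. \qed

\section{Proof of Proposition \ref{Local}}\label{SecLocal}

We keep the notation of Section~\ref{SecKnothe}. With $k:=(n/p^*)^p$ we have
$|\na u|^p=k\,w^{-n}|\na w|^p$. Applying this also to $U$, we find
\begin{equation}\label{energy}
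k\int|\na w|^p\,d\mu=S^p+\delta(u),\qquad kA=S^p,
\qquad\text{where } A:=\int|x|^{p'}d\nu .
\end{equation}
The first lemma is the argument of \cite{CNV}, with the remainder in Young's
inequality retained.

\begin{lemma}\label{transport}
For every direction $e$, the function $h:=G(\na w,\na W(T))$ satisfies
\[
\int h\,d\mu\le\frac{\delta(u)}{k}.
\]
\end{lemma}

\begin{proof}
By \eqref{Jacobian} and the arithmetic-geometric mean inequality,
$nW(T)\le w\sum_i\pa_iT_i$. Therefore
\begin{equation}\label{parts}
n\int W\,d\nu=n\int W(T)\,d\mu\le\sum_i\int w^{1-n}\,\pa_iT_i\,dx
=(n-1)\int\na w\cdot T\,d\mu .
\end{equation}
To justify the integration by parts, note that $|T|\in L^{p'}(\mu)$, while
$|\na w|$ and $w/(1+|x|)$ lie in $L^p(\mu)$; the latter holds because
$(n-1)p'>n$. Thus $w^{-n}|\na w||T|$ and $w^{1-n}|T|/(1+|x|)$ are integrable on
$\R^n$. In particular, on almost every line parallel to $e_i$, the function
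$w^{1-n}T_i$ tends to zero along a sequence at each end. Since $\pa_iT_i>0$, we
may integrate by parts on these lines and apply Fubini's theorem.

When $u=U$, the map $T$ is the identity and \eqref{parts} is the equality
$n\int W\,d\nu=(n-1)A$. So, in general, \eqref{parts} says that
$\int\na w\cdot T\,d\mu\ge A$. Since $\na W(T)=|T|^{p'-2}T$, we have
\[
h=|\na w|^p+(p-1)|T|^{p'}-p\,\na w\cdot T .
\]
Hence $\int h\,d\mu\le\int|\na w|^p\,d\mu-A$, which equals $\delta(u)/k$ by
\eqref{energy}.
\end{proof}

Since $\delta(u)\le1$, \eqref{energy} and Chebyshev's inequality provide
$L=L(n,p)$ such that the set $K:=\{|\na w|\le L\}$ has $\mu(K)\ge1/2$. Let
$\rho:=R+L^{p-1}$. For $x\in K$ and $z\in\R^n$, define
\[
y=y(x):=|\na w(x)|^{p-2}\na w(x),\qquad \lambda=\lambda(x):=\frac{W(y)}{w(x)},
\]
\[
\Phi(x,z):=\min\Big\{1,\ \big|\lambda^{-n/p^*}u(x+z/\lambda)-U(y+z)\big|^2\Big\}.
\]
Note that $|y|\le L^{p-1}$, and that the continuous function $\Phi$ involves
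neither $e$ nor $T$. Given $e$, let $\bar h(x)$ be the average of $h$ on the line
$x+\R e$ with respect to the weight $w^{-n}$. By Fubini's theorem,
$\int\bar h\,d\mu=\int h\,d\mu$.

\begin{lemma}\label{lines}
For every direction $e$, every $x\in K$, and $|t|\le\rho$,
\[
\Phi(x,te)\le C_R\big(h(x)+\bar h(x)\big).
\]
\end{lemma}

\begin{proof}
Let $\e^2:=h(x)+\bar h(x)$. As $\Phi\le1$, we may assume that $\e$ is smaller than
a constant depending on $n$, $p$, and $R$. We write $O(\e)$ for quantities
bounded by $C_R\,\e$.

\smallskip
\noindent\emph{Step 1: the base point.}
Let $\xi:=\na w(x)$ and $\eta:=\na W(T(x))$. By Lemma~\ref{vectors},
$|\xi-\eta|^p\le C\e^2$, so $|\xi|+|\eta|\le C$. The map $z\mapsto|z|^{p-2}z$
sends $\xi$ to $y$ and $\eta$ to $T(x)$. Using Lemma~\ref{vectors} again,
\begin{equation}\label{base}
|T(x)-y|\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|
\le C(|\xi|+|\eta|)^{(p-2)/2}\,\e\le C\e .
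\end{equation}

\noindent\emph{Step 2: integration along the line.}
In this step and the next, $w$, $T$, and $h$ are evaluated at $x+se$ unless another
argument is shown. By \eqref{line},
\[
\frac{d}{ds}\Big(w^{1-n}-J\,W(T)^{1-n}\Big)=-(n-1)\,w^{-n}\big(\na w-\na W(T)\big)\cdot e ,
\]
and both $w^{1-n}$ and $W(T)^{1-n}$ tend to zero as $s\to\infty$. Since
$|\na W(T)|^{p-2}=|T|^{2-p'}$, Lemma~\ref{vectors} gives
$|\na w-\na W(T)|^2\le C\,h\,|T|^{p'-2}$. Thus, by the Cauchy--Schwarz inequality,
\[
\sup_s\big|w^{1-n}-J\,W(T)^{1-n}\big|
\le C\Big(\int h\,w^{-n}ds\Big)^{1/2}\Big(\int|T|^{p'-2}w^{-n}ds\Big)^{1/2}.
\]
For $\alpha=0$ and for $\alpha=2-p'\in[0,1)$, we change variables to
$r=T\cdot e$ by \eqref{line} and use $|T|\ge|r|$ to get
\[
\int|T|^{-\alpha}w^{-n}ds\le J\int_\R|r|^{-\alpha}\Big(a+\frac{|r|^{p'}}{p'}\Big)^{-n}dr\le CJ .
\]
The case $\alpha=0$ shows that $\int h\,w^{-n}ds\le CJ\bar h(x)$. So the supremum
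is at most $CJ\e$. With $\kappa:=J^{1/(n-1)}$, this reads
\begin{equation}\label{key}
\big|(\kappa w)^{1-n}-W(T)^{1-n}\big|\le C\e\qquad\text{for all }s\in\R .
\end{equation}

\noindent\emph{Step 3: $T$ is almost affine on the line.}
On the interval $I:=\tau^{-1}([-2\rho,2\rho])$ we have $a\le W(T)\le C_R$. Hence
\eqref{key} and \eqref{line} give
\[
\kappa w=W(T)\,(1+O(\e)),\qquad
\tau'=\kappa\Big(\frac{W(T)}{\kappa w}\Big)^n=\kappa\,(1+O(\e))\qquad\text{on }I .
\]
At $s=0$, the first relation and \eqref{base} yield $\kappa=\lambda(1+O(\e))$.
In particular $\tau'\le2\lambda$ on $I$, so $I$ contains $t/\lambda$ whenever
$|t|\le\rho$, and $\tau(t/\lambda)=t+O(\e)$. Using \eqref{base} once more, we obtain
$T(x+te/\lambda)=y+te+O(\e)$, and therefore
\[
\lambda\,w(x+te/\lambda)=W(y+te)\,(1+O(\e)).
\]
Raising this to the power $-n/p^*$ and recalling that $U$ is bounded, we conclude
that $\Phi(x,te)\le C_R\,\e^2$.
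\end{proof}

\begin{proof}[Proof of Proposition~\ref{Local}]
For each nonzero $z\in B_\rho$, Lemmas~\ref{transport} and \ref{lines} with
$e=z/|z|$ give
\[
\int_K\Phi(x,z)\,d\mu(x)\le C_R\,\delta(u).
\]
We integrate over $z\in B_\rho$. Since $\mu(K)\ge1/2$, there is $x\in K$ with
$\int_{B_\rho}\Phi(x,z)\,dz\le C_R\,\delta(u)$. As $B_R\subset y+B_\rho$, this
implies \eqref{local} with $\lambda=\lambda(x)$ and $x_0=x-y/\lambda$.
\end{proof}

\section{Proofs of Theorem \ref{SharpThm} and Corollary \ref{MainCor}}\label{SecSharp}

\begin{proof}[Proof of Theorem~\ref{SharpThm}]
If $\delta(u)=0$ we take $v=u$. Otherwise we normalize $\|u\|_{L^{p^*}}=1$, and it
suffices to show that
\begin{equation}\label{goal}
d(u):=\inf\big\{\|\na u-\na v\|_{L^p}^p:\ v\in\M,\ \|v\|_{L^{p^*}}=1\big\}\le C\,\delta(u).
\end{equation}

\noindent\emph{Step 1: regular functions with small deficit.}
Let $u$ be regular with $\delta(u)\le\delta_0$, where $\delta_0\le1$ and $R\ge1$
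are chosen below. The function $\tilde u$ of Proposition~\ref{Local} is positive,
and it has the same norm, deficit, and distance $d$ as $u$. Set
\[
\vphi:=\tilde u-U,\qquad E:=\int G(\na\tilde u,\na U).
\]
By Lemma~\ref{vectors} and \eqref{Sobolev},
\begin{equation}\label{coercive}
\int|\na U|^{p-2}|\na\vphi|^2+\int|\na\vphi|^p\le CE,\qquad
\int|\vphi|^{p^*}\le CE^{p^*/p},
\end{equation}
and the identity in \eqref{chain} reads
\begin{equation}\label{identity}
E=\delta(u)-pS^p\int U^{p^*-1}\vphi .
\end{equation}

We estimate the last integral twice. First, $-\vphi\le U\le C$, and so
$-\vphi\le C\min\{1,|\vphi|\}$. Hence \eqref{local} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{small}
E\le C_R\,\delta_0^{1/2}+C\int_{\R^n\setminus B_R}U^{p^*}.
\end{equation}
Second, since $p^*>2$ and $\int(U+\vphi)^{p^*}=\int U^{p^*}$, Taylor's formula gives
\[
-\int U^{p^*-1}\vphi\le C\int U^{p^*-2}\vphi^2+C\int|\vphi|^{p^*}.
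\]
In $B_R$ we use the bound
$U^{p^*-2}\vphi^2\le C\min\{1,\vphi^2\}+C|\vphi|^{p^*}$ and \eqref{local}. Outside
$B_R$ we use Lemma~\ref{Hardy}. Together with \eqref{coercive} and
\eqref{identity}, this yields
\[
E\le C_R\,\delta(u)+C\big(R^{-p'}+E^{p^*/p-1}\big)E ,
\]
where $C$ does not depend on $R$. By \eqref{small}, we can choose first $R$ and
then $\delta_0$, depending only on $n$ and $p$, so that the last term is at most
$E/2$. Thus $E\le C\delta(u)$, and \eqref{goal} follows from \eqref{coercive}.

\smallskip
\noindent\emph{Step 2: nonnegative functions.}
If $\delta(u)>\delta_0$, then $d(u)\le C(\delta(u)+2S^p)\le C\delta(u)$. So
\eqref{goal} holds for all regular functions. By cutoff and mollification, these
are dense among the nonnegative $u\in\dot W^{1,p}$ with $\|u\|_{L^{p^*}}=1$. Since
$d$ and $\delta$ are continuous, \eqref{goal} holds for all such $u$.

\smallskip
\noindent\emph{Step 3: functions that change sign.}
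We use the standard splitting into positive and negative parts (compare
\cite{DEFFL}). Replacing $u$ by $-u$ if necessary, assume that
$m:=\int u_-^{p^*}\le1/2$. By \eqref{Sobolev},
$\|\na u_+\|_{L^p}^p\ge S^p(1-m)^{p/p^*}\ge S^p(1-m)$. Therefore
\[
\|\na u_-\|_{L^p}^p\le\delta(u)+S^pm\le\delta(u)+2^{-p/n}S^pm^{p/p^*}
\le\delta(u)+2^{-p/n}\|\na u_-\|_{L^p}^p ,
\]
so $\|\na u_-\|_{L^p}^p\le C\delta(u)$. Since $u=|u|-2u_-$ and
$\delta(|u|)=\delta(u)$, Step~2 applied to $|u|$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCor}]
The extremal $v$ of Theorem~\ref{SharpThm} satisfies
$\|\na v\|_{L^p}=S\|u\|_{L^{p^*}}\le\|\na u\|_{L^p}$. Hence the ratio
$\|\na u-\na v\|_{L^p}/\|\na u\|_{L^p}$ is at most $2$, and its $\zeta$th power is at
most $2^{\zeta-p}$ times its $p$th power. We conclude by \eqref{sharp}.
\end{proof}

\end{document}
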